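\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}_n)}
\newcommand{\Aq}{\mathcal{A}_q(\mathrm{Mat}_n)}
\newcommand{\Det}{\mathrm{det}_q^{(\alpha)}}
\newcommand{\Sing}{\mathrm{Sing}_{n,q}}
\newcommand{\V}[1]{V_{n,q}^{(#1)}}
\newcommand{\vi}{\boldsymbol{i}}
\newcommand{\vj}{\boldsymbol{j}}
\newcommand{\uC}{\widetilde{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{\bfseries Quantum $\alpha$-determinant cyclic modules\\
at the classical singular points}
\author{Claude}
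\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kimoto and Wakayama says that the multiplicity of the highest
weight $\lambda$ in the $\Uq$-module generated by the quantum
$\alpha$-determinant drops at the classical singular point $\alpha=-\frac1k$
exactly when $\lambda_1>k$, provided $q$ is generic. We give a short proof by
specializing to $q=0$, where the relevant matrix is diagonal. It needs no Young
symmetrizers, no Schur-Weyl duality and no knowledge of the case $q=1$. For
transcendental $q$ it also gives the multiplicity itself, as the number of
standard tableaux of shape $\lambda$ with no run longer than $k$.

\smallskip\noindent
{\bfseries Mathematics Subject Classification:} 20G42, 05E10.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Aq$ be the quantum matrix algebra with generators $x_{ij}$, regarded as a
module over the quantum enveloping algebra $\Uq$. For $\alpha\in\C$, Kimoto and
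Wakayama \cite{KW} define the \emph{quantum $\alpha$-determinant}
\begin{equation*}
\Det:=\sum_{w\in\Sy_n}\alpha^{n-\nu(w)}q^{\ell(w)}x_{w(1)1}\dotsb x_{w(n)n},
\end{equation*}
where $\nu(w)$ counts the cycles of $w$ and $\ell(w)$ its inversions. For a
partition $\lambda$ of $n$, let $m_q^\lambda(\alpha)$ be the multiplicity of the
irreducible module $E^\lambda$ in $\V\alpha:=\Uq\cdot\Det$. It is at most the
number $f^\lambda$ of standard tableaux of shape $\lambda$. The values of
$\alpha$ at which it is smaller for some $\lambda$ form a finite set $\Sing$.
With $n$ fixed, we call $q$ \emph{generic} if $|\Sing|$ is as large as possible.
This is the standing assumption of \cite{KW}, and every transcendental $q$
satisfies it.

For $q=1$ the multiplicities were found by Matsumoto and Wakayama \cite{MW}:
they are $0$ at the roots of $\prod_{(i,j)\in\lambda}(1+(j-i)\alpha)$ and
$f^\lambda$ elsewhere. In the quantum case most singular points move with $q$,
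but the \emph{classical} singular points $-\frac1k$ ($1\le k<n$) do not. The
main theorem of \cite{KW} (Theorem 4.11 there) states that at these points
\begin{equation}\label{eq:main}
m_q^\lambda\bigl(-\tfrac1k\bigr)<f^\lambda\iff\lambda_1>k.
\end{equation}
Its proof builds highest weight vectors from Gyoja's $q$-Young symmetrizers by
quantum Schur-Weyl duality, and continues them to singular $\alpha$. One
implication then comes from a cycle sum identity of \cite{KW2}, and the other
from putting $q=1$ and quoting the theorem of \cite{MW}. We know of no other
proof. The later papers \cite{KMW} and \cite{K} concern powers of the
$\alpha$-determinant, for $q=1$ and for $n=2$ respectively.

In the present paper we put $q=0$ instead. The module $\V\alpha$ is spanned by
quantum $\alpha$-determinants $D(\vj)$ whose columns are indexed by a word
$\vj$. Let $\alpha=-\frac1k$. If $\vj$ has $k+1$ consecutive weakly decreasing
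letters, then $D(\vj)$ is a combination of lexicographically earlier ones. Each
remaining $D(\vj)$ becomes a nonzero multiple of the monomial
$x_{1j_1}\dotsb x_{nj_n}$ at $q=0$. So the remaining ones form a basis when $q$
is transcendental, and the character of the module can be read off. The result
is
\begin{equation}\label{eq:exact}
m_q^\lambda\bigl(-\tfrac1k\bigr)
=\#\{\text{standard tableaux of shape $\lambda$ with no run longer than $k$}\},
\end{equation}
of which \eqref{eq:main} is an immediate consequence. Formula \eqref{eq:exact}
appears to be new; for general $\lambda$ only estimates are given in \cite{KW}.

Section \ref{sec:prelim} lists the textbook facts that we use. Section
\ref{sec:qad} presents $\V\alpha$ as the image of a matrix and evaluates this
matrix at $q=0$. In Section \ref{sec:main} we prove \eqref{eq:exact} and
\eqref{eq:main} for all $k\ge1$ when $q$ is transcendental (Theorem
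\ref{thm:trans}), and deduce \eqref{eq:main} at every classical singular point
for every generic $q$ (Theorem \ref{thm:generic}). The theorem in \cite{KW} is
announced for classical singular points but worded for all $k\ge1$. In the one
case that this wording adds to ours, namely $k\ge n$ with $q$ generic and
algebraic, \eqref{eq:main} can fail (Example \ref{ex:n=2}).

Several ingredients have earlier sources. The intertwiner $\Phi^{(\alpha)}$, the
rule in Lemma \ref{lem:exchange} and the discriminants of Section \ref{sec:disc}
are from \cite{KW}. The coset argument in Proposition \ref{prop:basis} adapts
that of \cite[Lemma 4.7]{KW}, which treats $k+1$ equal letters. Lemma
\ref{lem:sum} also follows from \cite[Lemma 2.1]{KW2}; we obtain it from a
well-known trace formula. The operators $R_r$ below are Jimbo's Hecke operators
\cite{J}, rescaled. The idea that the $R$-matrix becomes diagonal at $q=0$, and
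that this limit leads to the Robinson-Schensted correspondence, is due to Date,
Jimbo and Miwa \cite{DJM} (see also \cite{KT}). Words without long monotone runs
occur as normal forms in the $N$-homogeneous algebras of Berger \cite{B} and of
Hai, Kriegk and Lorenz \cite{HKL}. No result of these papers is assumed in our
proofs.

\subsection*{Conventions}

As in \cite{KW}, $q$ is a complex number which is neither zero nor a root of
unity, with a chosen square root. We put $[n]=\{1,\dots,n\}$ and
$s_r=(r,r+1)\in\Sy_n$. A \emph{word} is a sequence $\vj=(j_1,\dots,j_n)\in[n]^n$,
and $\vj s_r$ is the word obtained by exchanging $j_r$ and $j_{r+1}$.

\section{Preliminaries on quantum groups and tableaux}\label{sec:prelim}

The facts on $\Uq$ and $\Aq$ stated here without proof can be found in
\cite[Chapters 7 and 9]{KS} and \cite{NYM}.

\subsection{Quantum enveloping algebra}

Let $e_r,f_r$ ($1\le r<n$) and $q^\mu$
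($\mu=\sum_j\mu_j\varepsilon_j\in\frac12\Z^n$) be the usual generators of $\Uq$.
They act on the standard basis $v_1,\dots,v_n$ of $\C^n$ by
\begin{equation*}
q^\mu v_j=q^{\mu_j}v_j,\qquad e_rv_j=\delta_{j,r+1}v_r,\qquad
f_rv_j=\delta_{jr}v_{r+1}.
\end{equation*}
With $\kappa_r=q^{(\varepsilon_r-\varepsilon_{r+1})/2}$, the coproduct is
\begin{equation*}
\Delta q^\mu=q^\mu\otimes q^\mu,\qquad
\Delta e_r=e_r\otimes\kappa_r^{-1}+\kappa_r\otimes e_r,\qquad
\Delta f_r=f_r\otimes\kappa_r^{-1}+\kappa_r\otimes f_r.
\end{equation*}
The module $(\C^n)^{\otimes m}$ is a direct sum of irreducible highest weight
modules $E^\lambda$ with $\lambda\vdash m$. The character of $E^\lambda$ is the
Schur polynomial $s_\lambda(t_1,\dots,t_n)$, so its weight multiplicities are
the Kostka numbers $K_{\lambda\mu}$. The matrix
$(K_{\lambda\mu})_{\lambda,\mu\vdash n}$ is unitriangular.

\begin{lem}\label{lem:cyclic}
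The vector $v_1\otimes\dots\otimes v_n$ generates $(\C^n)^{\otimes n}$.
\end{lem}

\begin{proof}
Let $N$ be the submodule it generates and put $U=(\C^n)^{\otimes(n-1)}$. By
induction on $n$, $N$ contains $u\otimes v_n$ for all
$u\in(\C^{n-1})^{\otimes(n-1)}$. These $u$ include the highest weight vectors of
$U$, since a partition of $n-1$ has fewer than $n$ parts. Applying the $f_r$,
which kill $v_n$, we get $U\otimes v_n\subset N$. The identity
\begin{equation*}
e_r(u\otimes v_{r+1})=q^{1/2}e_ru\otimes v_{r+1}+\kappa_ru\otimes v_r
\end{equation*}
now gives $U\otimes v_r\subset N$ for $r=n-1,\dots,1$ in turn.
\end{proof}

\subsection{Quantum matrix algebra}

The defining relations of $\Aq$ are, for $a<b$ and $i<j$,
\begin{equation}\label{eq:relations}
\begin{aligned}
x_{ac}x_{bc}&=qx_{bc}x_{ac},&\qquad x_{ci}x_{cj}&=qx_{cj}x_{ci}\quad(c\in[n]),\\
x_{aj}x_{bi}&=x_{bi}x_{aj},&\qquad
x_{ai}x_{bj}-x_{bj}x_{ai}&=(q-q^{-1})x_{aj}x_{bi}.
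\end{aligned}
\end{equation}
The action of $\Uq$ on $\Aq$ is such that, for any row indices $a_1,\dots,a_n$,
the map
\begin{equation}\label{eq:rows}
v_{j_1}\otimes\dots\otimes v_{j_n}\longmapsto x_{a_1j_1}\dotsb x_{a_nj_n}
\end{equation}
is an intertwiner. The ordered monomials $x_{\vj}:=x_{1j_1}\dotsb x_{nj_n}$ are
linearly independent, so their span $M$ is a module isomorphic to
$(\C^n)^{\otimes n}$.

\subsection{Runs and the Robinson-Schensted correspondence}

Given a word $\vj$, cut $[n]$ between $r$ and $r+1$ whenever $j_r<j_{r+1}$. The
resulting intervals are the \emph{runs} of $\vj$; they are the maximal intervals
on which $\vj$ weakly decreases. The permutations preserving each run form the
Young subgroup
\begin{equation*}
\Sy(\vj):=\langle\, s_r \mid j_r\ge j_{r+1}\,\rangle.
\end{equation*}
The \emph{runs} of a standard tableau are obtained likewise, by cutting whenever
$r+1$ lies in a lower row than $r$. A word or tableau is \emph{$k$-short} if no
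run has more than $k$ elements. Let $f_k^\lambda$ be the number of $k$-short
standard tableaux of shape $\lambda$.

Give the letters the reverse order. Row insertion is then a bijection from words
$\vj$ to pairs $(P,Q)$ of tableaux of the same shape $\lambda\vdash n$, with $P$
semistandard for this order and $Q$ standard. Moreover $P$ has the same letters
as $\vj$, and $Q$ has the same runs as $\vj$
\cite[\S4.1 and the Row Bumping Lemma in \S1.1]{F}. As Schur polynomials are
symmetric, summing over $P$ gives
\begin{equation}\label{eq:RS}
\sum_{\vj\ k\text{-short}}t_{j_1}\dotsb t_{j_n}
=\sum_{\lambda\vdash n}f_k^\lambda\,s_\lambda(t_1,\dots,t_n).
\end{equation}
The case $k=n$ says that $E^\lambda$ has multiplicity $f^\lambda$ in $M$.

\section{Quantum $\alpha$-determinant}\label{sec:qad}

\subsection{The cyclic module $\V\alpha$ as an image}

Define linear maps from $M$ to $\Aq$ by
\begin{equation*}
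T_wx_{\vj}:=q^{\ell(w)}x_{w(1)j_1}\dotsb x_{w(n)j_n},\qquad
\Phi^{(\alpha)}:=\sum_{w\in\Sy_n}\alpha^{n-\nu(w)}T_w,
\end{equation*}
and put $D(\vj):=\Phi^{(\alpha)}x_{\vj}$. These maps are intertwiners by
\eqref{eq:rows}, and $D(1,\dots,n)=\Det$. Hence Lemma \ref{lem:cyclic} gives
\begin{equation}\label{eq:image}
\V\alpha=\Phi^{(\alpha)}(M)=\sum_{\vj}\C\cdot D(\vj).
\end{equation}

\begin{lem}\label{lem:exchange}
If $w(r)<w(r+1)$, then $T_{ws_r}=T_wR_r$, where $R_r\colon M\to M$ is given by
\begin{equation}\label{eq:R}
R_rx_{\vj}=\begin{cases}
q\,x_{\vj s_r} & j_r<j_{r+1},\\
x_{\vj} & j_r=j_{r+1},\\
q\,x_{\vj s_r}+(1-q^2)\,x_{\vj} & j_r>j_{r+1}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We have $\ell(ws_r)=\ell(w)+1$. Put $a=w(r)$, $b=w(r+1)$, $i=j_r$ and
$j=j_{r+1}$. The factors in positions $r,r+1$ of $T_{ws_r}x_{\vj}$ are
$x_{bi}x_{aj}$. By \eqref{eq:relations}, $q\,x_{bi}x_{aj}$ equals
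$q\,x_{aj}x_{bi}$ if $i<j$, equals $x_{ai}x_{bj}$ if $i=j$, and equals
$q\,x_{aj}x_{bi}+(1-q^2)x_{ai}x_{bj}$ if $i>j$.
\end{proof}

\subsection{Specialization to $q=0$}

Fix a reduced expression $s_{r_1}\dotsb s_{r_l}$ for each $w$. Then
$T_w=R_{r_1}\dotsb R_{r_l}$ by Lemma \ref{lem:exchange}, so $\Phi^{(\alpha)}$
maps $M$ to itself. Replace $q$ by an indeterminate $z$ in \eqref{eq:R}, and let
$F(z,\alpha)$ be the matrix of $\sum_w\alpha^{n-\nu(w)}R_{r_1}\dotsb R_{r_l}$,
with rows and columns indexed by words. Its entries lie in $\Z[z,\alpha]$, and
$F(q,\alpha)$ is the matrix of $\Phi^{(\alpha)}$ in the basis $\{x_{\vj}\}$. It
is only in this matrix that we set the parameter to zero.

\begin{lem}\label{lem:zero}
The matrix $F(0,\alpha)$ is diagonal, and its $(\vj,\vj)$-entry is
$\sum_{w\in\Sy(\vj)}\alpha^{n-\nu(w)}$.
\end{lem}

\begin{proof}
At $z=0$, the operator $R_r$ fixes $x_{\vj}$ if $s_r\in\Sy(\vj)$ and kills it
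otherwise. All factors of a reduced expression of $w$ lie in $\Sy(\vj)$ exactly
when $w$ does. So $R_{r_1}\dotsb R_{r_l}$ fixes $x_{\vj}$ if $w\in\Sy(\vj)$ and
kills it otherwise.
\end{proof}

\subsection{$q$-content discriminants}\label{sec:disc}

This subsection is needed only for algebraic $q$. Let $W^\lambda\subset M$ be the
space of highest weight vectors of weight $\lambda$; it has dimension
$f^\lambda$. The polynomial
$C_q^\lambda(\alpha):=\det(\Phi^{(\alpha)}|_{W^\lambda})$ is the
\emph{$q$-content discriminant}. The intertwiner $\Phi^{(\alpha)}$ acts on
$M\cong\bigoplus_\lambda E^\lambda\otimes W^\lambda$ through the second factors.
By \eqref{eq:image}, $m_q^\lambda(\alpha)$ is therefore its rank on $W^\lambda$,
and
\begin{equation}\label{eq:disc}
m_q^\lambda(\alpha)<f^\lambda\iff C_q^\lambda(\alpha)=0.
\end{equation}
In particular $\Sing$ is the set of roots of $\det F(q,\alpha)$, which is finite
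because $F(q,0)$ is the identity matrix.

Since $R_r$ only rearranges letters, $F(z,\alpha)$ is a direct sum of blocks,
one for each weight $\mu$. Let $\uC^\mu(z,\alpha)$ be the determinant of the
block of weight $\mu$. The same decomposition of $M$ gives
\begin{equation}\label{eq:kostka}
\uC^\mu(q,\alpha)=\prod_{\lambda\vdash n}C_q^\lambda(\alpha)^{K_{\lambda\mu}}
\qquad(\mu\vdash n).
\end{equation}

\section{Irreducible decomposition of $\V\alpha$ for $\alpha=-\frac1k$}
\label{sec:main}

Throughout this section, $k$ is a positive integer.

\subsection{A basis of quantum $\alpha$-determinants}

\begin{lem}\label{lem:sum}
Let $\alpha=-\frac1k$. If a word $\vj$ is $k$-short, then
$\sum_{w\in\Sy(\vj)}\alpha^{n-\nu(w)}\ne0$. If it is not, then
$\sum_{w\in\Sy(\vj)}\alpha^{n-\nu(gw)}=0$ for every $g\in\Sy_n$.
\end{lem}

\begin{proof}
Let $\Sy_n$ permute the factors of $(\C^k)^{\otimes n}$. A permutation $w$ has
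trace $k^{\nu(w)}$ and sign $(-1)^{n-\nu(w)}$, so
\begin{equation*}
\sum_{w\in\Sy(\vj)}\alpha^{n-\nu(gw)}=k^{-n}\sgn(g)\tr(gA),\qquad
A:=\sum_{w\in\Sy(\vj)}\sgn(w)\,w.
\end{equation*}
The operator $A$ is $|\Sy(\vj)|$ times a projection onto
$\Lambda^{b_1}\C^k\otimes\dots\otimes\Lambda^{b_m}\C^k$, where $b_1,\dots,b_m$
are the lengths of the runs of $\vj$. Thus $\tr A>0$ if all $b_i\le k$, and
$A=0$ otherwise.
\end{proof}

\begin{prop}\label{prop:basis}
Let $\alpha=-\frac1k$ and let $q$ be transcendental. Then the vectors $D(\vj)$
with $\vj$ $k$-short form a basis of $\V\alpha$.
\end{prop}

\begin{proof}
\emph{Independence.} The principal minor of $F(z,-\frac1k)$ indexed by the
$k$-short words belongs to $\Q[z]$. It is nonzero at $z=0$ by Lemmas
\ref{lem:zero} and \ref{lem:sum}, hence also at $z=q$.

\emph{Spanning.} Suppose that $\vj$ is not $k$-short. Put
\begin{equation*}
y:=\sum_{\vi}q^{c(\vi)}x_{\vi},\qquad
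c(\vi):=\#\{(p,p')\mid p<p',\ i_p<i_{p'}\},
\end{equation*}
where $\vi$ ranges over the distinct words obtained from $\vj$ by rearranging
letters within its runs. Let $s_r\in\Sy(\vj)$. Since $c(\vi s_r)=c(\vi)+1$ when
$i_r>i_{r+1}$, the vector $y$ is a linear combination of vectors
\begin{equation*}
x_{\vi}\quad(i_r=i_{r+1})\qquad\text{and}\qquad
x_{\vi}+q\,x_{\vi s_r}\quad(i_r>i_{r+1}),
\end{equation*}
all of which are fixed by $R_r$. Lemma \ref{lem:exchange}, applied to the
shorter of $w$ and $ws_r$, gives $T_{ws_r}y=T_wy$ for every $w\in\Sy_n$. So
$T_wy$ is constant on each coset $g\Sy(\vj)$. Summing coset by coset and using
Lemma \ref{lem:sum}, we obtain
\begin{equation*}
\sum_{\vi}q^{c(\vi)}D(\vi)=\sum_{w\in\Sy_n}\alpha^{n-\nu(w)}T_wy=0.
\end{equation*}
As $\vj$ weakly decreases on each run, it is the lexicographically largest of
the words $\vi$. Hence $D(\vj)$ is a combination of vectors $D(\vi)$ with $\vi$
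lexicographically smaller than $\vj$. By induction and \eqref{eq:image}, the
vectors belonging to $k$-short words span $\V\alpha$.
\end{proof}

\subsection{Multiplicities}

\begin{thm}\label{thm:trans}
Let $q$ be transcendental. Then $m_q^\lambda(-\frac1k)=f_k^\lambda$ for all
$k\ge1$ and $\lambda\vdash n$. In particular, $m_q^\lambda(-\frac1k)<f^\lambda$
if and only if $\lambda_1>k$.
\end{thm}

\begin{proof}
The vector $D(\vj)$ has weight $\varepsilon_{j_1}+\dots+\varepsilon_{j_n}$. By
Proposition \ref{prop:basis} the character of $\V{-1/k}$ is therefore
\eqref{eq:RS}, which proves the first assertion.

In a standard tableau, $r+1$ cannot be both weakly above and weakly to the left
of $r$. So the entries of a run move strictly to the right, and a run has at
most $\lambda_1$ elements. The tableau filled row by row has the run
$\{1,\dots,\lambda_1\}$. Hence $f_k^\lambda<f^\lambda$ exactly when
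$\lambda_1>k$.
\end{proof}

\subsection{Passage to generic $q$}

It remains to allow generic values of $q$ that are algebraic. The point is that
for such $q$ no other singular point can collide with a classical one.

\begin{thm}\label{thm:generic}
Let $q$ be generic, $1\le k<n$ and $\lambda\vdash n$. Then
$m_q^\lambda(-\frac1k)<f^\lambda$ if and only if $\lambda_1>k$.
\end{thm}

\begin{proof}
Let $S(z,\alpha)$ be the product of the distinct irreducible factors of
$\det F(z,\alpha)$ in $\Q[z,\alpha]$, and let $d$ be its degree in $\alpha$. For
any $q$, the finite set $\Sing$ is the set of roots of $S(q,\alpha)$, so
$|\Sing|\le d$. Equality holds for transcendental $q$, because $S$ is squarefree
over $\Q(z)$ by Gauss's lemma. Thus transcendental numbers are generic, and for
every generic $q$ all roots of $S(q,\alpha)$ are simple.

The word $(1,\dots,1)$ contributes the $1\times1$ block
$\sum_{w\in\Sy_n}\alpha^{n-\nu(w)}$ to $F$. Since $k<n$, this vanishes at
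$-\frac1k$ by Lemma \ref{lem:sum}. So $1+k\alpha$ is one of the factors of $S$,
and for generic $q$ no other factor vanishes at $(q,-\frac1k)$.

Write $\ord$ for the order of vanishing at $\alpha=-\frac1k$. It follows that
$\ord\uC^\mu(q,\alpha)$ is the exponent of $1+k\alpha$ in $\uC^\mu(z,\alpha)$,
and so is the same for all generic $q$. By \eqref{eq:kostka} it equals
$\sum_\lambda K_{\lambda\mu}\ord C_q^\lambda$. The Kostka matrix being
invertible, each $\ord C_q^\lambda$ is the same for all generic $q$. By
\eqref{eq:disc} we may therefore take $q$ transcendental, and Theorem
\ref{thm:trans} applies.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $n=4$, $k=2$, and let $q$ be transcendental. The standard tableaux of shape
$(3,1)$ have run lengths $(1,3)$, $(2,2)$ and $(3,1)$, so exactly one of them is
$2$-short. Theorem \ref{thm:trans} gives
\begin{equation*}
V_{4,q}^{(-1/2)}\cong E^{(3,1)}\oplus\bigl(E^{(2,2)}\bigr)^{\oplus2}
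\oplus\bigl(E^{(2,1,1)}\bigr)^{\oplus3}\oplus E^{(1,1,1,1)}.
\end{equation*}
This agrees with the block of weight $(3,1)$ displayed in \cite[\S4.6]{KW},
which has rank one at $\alpha=-\frac12$. For $q=1$ the summand $E^{(3,1)}$ is
absent \cite{MW}. Thus specializing to $q=1$ can lower the rank of
$F(z,-\frac1k)$, whereas by Proposition \ref{prop:basis} specializing to $q=0$
never does.
\end{ex}

\begin{ex}\label{ex:n=2}
Let $n=2$ and order the words as $11,12,21,22$. Then
\begin{equation*}
F(z,\alpha)=(1+\alpha)\oplus
\begin{pmatrix}1&\alpha z\\ \alpha z&1+\alpha-\alpha z^2\end{pmatrix}
\oplus(1+\alpha),
\end{equation*}
so $C_q^{(2)}(\alpha)=1+\alpha$ and $C_q^{(1,1)}(\alpha)=1-q^2\alpha$ by
\eqref{eq:kostka}. As $q^2\ne-1$, there are always two singular points, and
every $q$ is generic. If $k\ge2$ and $q^2=-k$, then $m_q^{(1,1)}(-\frac1k)=0$
although $\lambda_1=1\le k$. Hence the condition $k<n$ cannot be removed from
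Theorem \ref{thm:generic}.
\end{ex}

\end{document}
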